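\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\pf}{\noindent\textbf{Proof.}~~}
\newcommand{\done}{\hfill$\blacksquare$\medskip}
\newcommand{\step}[2]{\medskip\noindent(#1) \emph{#2}\par\smallskip}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the extremal function for $K_9^=$ minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rolek proved, with computer assistance, that a graph with $n\ge 8$ vertices and at least $6n-20$ edges has a minor equal to $K_9$ with two edges deleted, unless it is built from copies of $K_8$ and $K_{2,2,2,2,2}$ by gluing along cliques of size five. We give a short proof by hand. It needs no classification of small graphs and no earlier extremal theorem, and so it also reproves J\o rgensen's theorem on $K_8$ minors.
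\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or parallel edges. A graph $G$ has $|G|$ vertices, $e(G)$ edges, minimum degree $\delta(G)$ and maximum degree $\Delta(G)$. A \emph{missing edge} is a pair of nonadjacent vertices, and a vertex is \emph{universal} if it lies on no missing edge. For $X\subseteq V(G)$, let $N(X)$ consist of the vertices outside $X$ that have a neighbor in $X$; we say that $X$ is \emph{adjacent} to these vertices. For a vertex $x$, put $N[x]=N(x)\cup\{x\}$. The set $X$ is \emph{connected} if it is nonempty and induces a connected subgraph $G[X]$. To contract such a set \emph{onto} $w\in N(X)$ is to contract $X\cup\{w\}$ to one vertex, still called $w$. We write $G\ge K_t^=$ if some minor of $G$ has $t$ vertices and at most two missing edges, which may or may not share an end.

The number of edges that forces a $K_t$ minor was found by Dirac~\cite{Dirac} and Mader~\cite{Mader} for $t\le7$, by J\o rgensen~\cite{Jorgensen} for $t=8$, and by Song and Thomas~\cite{ST} for $t=9$. For $K_t^=$ minors, Dirac~\cite{Dirac} settled $t\in\{5,6\}$, Jakobsen~\cite{Jak1,Jak2} settled $t\in\{7,8\}$, and Rolek~\cite{Rolek} settled $t=9$. The exceptional graphs in the last case are the \emph{$(K_8,K_{2,2,2,2,2},5)$-cockades}, which we simply call \emph{cockades}. They form the smallest class that contains $K_8$ and $K_{2,2,2,2,2}$ and is closed under gluing two disjoint members along a clique of size five. Our purpose is to give a new proof of Rolek's theorem.

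\begin{thm}[Rolek~\cite{Rolek}]\label{main}
Let $G$ be a graph on $n\ge8$ vertices with $e(G)\ge 6n-20$. Then $G\ge K_9^=$, or $G$ is a cockade.
\end{thm}

Both forms of $K_9^=$ have a $K_8$ minor. Theorem~\ref{main} therefore contains J\o rgensen's theorem that $6n-20$ edges force a $K_8$ minor, except in cockades built from $K_{2,2,2,2,2}$ alone.

The proof in~\cite{Rolek} shows that a minimal counterexample is $6$-connected and studies the neighborhood of a vertex $x$ of degree at most $11$. It relies on Jakobsen's theorem, on a theorem about rooted $K_4$ minors, and on a computer search through the graphs with $9$ to $11$ vertices and minimum degree at least six. The search leaves five exceptions, which need further arguments. We use none of these ingredients. The only outside result we need is Menger's theorem.

Our steps (1)--(5) follow the established scheme of~\cite{Mader,Jorgensen,ST,Rolek}. In particular, (4) and (5) adapt the closing argument of~\cite{Rolek}, which follows~\cite{ST}, and Lemma~\ref{split} is \cite[Lemma~2.3]{Rolek} without its degree hypothesis. We also borrow an observation applied to individual exceptional graphs in~\cite{ST,Rolek}: the ends of an edge in few triangles of $G[N(x)]$ have common neighbors outside $N[x]$. The new point is to apply it to all neighborhoods at once. Contracting $G-N[x]$ to a vertex leaves a graph at most three edges short of the bound. We split $G-N[x]$ into two connected sets, one of them chosen minimal, and show that contracting them separately either makes up the shortfall or gives a $K_9^=$ minor directly. Section~\ref{prelim} contains three lemmas, and Section~\ref{proof} contains the proof.

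Bounds of this kind are a main tool for the coloring problems that come from Hadwiger's conjecture. Rolek~\cite{Color} applied Theorem~\ref{main} to color graphs without a $K_9^=$ minor with ten colors. For recent density and coloring theorems on $K_7$ with one or two edges deleted, see~\cite{DNR,Erginsoy,KS}.

\section{Preliminaries}\label{prelim}

For a graph $G$ put
\[ f(G)=6|G|-20-e(G). \]
Then $f(K_t)=\frac12(t-5)(8-t)\le1$. As $f$ vanishes on $K_5$, $K_8$ and $K_{2,2,2,2,2}$, it vanishes on all cockades.

The copies of $K_8$ and $K_{2,2,2,2,2}$ from which a cockade is built are its \emph{pieces}. The following facts are immediate by induction. The pieces are induced subgraphs, and every clique lies in a piece. The pieces are the nodes of a tree in which adjacent pieces meet in a clique of size five, and the pieces containing any given vertex form a subtree. If there are at least two pieces, then deleting the vertices that lie only in a given leaf piece leaves a cockade.

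\begin{lem}\label{cockade}
Let $x$ be a vertex of a cockade $G$. If $x$ has degree $7$, then $N(x)$ is a clique. If $x$ has degree at least $9$ and $X$ is a connected set disjoint from $N[x]$, then at least three non-universal vertices of $G[N(x)]$ have no neighbor in $X$.
\end{lem}

\pf A vertex of degree $7$ lies in a $K_8$ piece, which gives the first claim. A vertex $x$ of degree at least $9$ lies in two pieces that are adjacent in the tree. Their intersection is a clique $T\subseteq N[x]$ of size five, and each of the two pieces contains at least three neighbors of $x$ outside $T$. No component of $G-T$ meets both of these sets of neighbors. Hence their members are non-universal in $G[N(x)]$, and $X$ has neighbors in at most one of the two sets. \done

\begin{lem}\label{split}
If an edge $xy$ of $G$ lies in at least five triangles and $G/xy$ is a cockade, then $G\ge K_9^=$.
\end{lem}

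\pf We use induction on $|G|$. Let $v$ be the contracted vertex, and let $W$ be a set of five common neighbors of $x$ and $y$.

Suppose that no piece contains $W\cup\{v\}$. Then the tree of pieces has at least two leaves. Choose a leaf $J$, meeting its neighbor in the clique $T$, so that $v\notin I:=V(J)\setminus T$. If $v\notin T$, then $W\cap I=\emptyset$ and we apply induction to $G-I$. If $v\in T$, then $|W\cap V(J)|\le4$. As $J-v$ is $4$-connected, it has disjoint paths joining all vertices of $W\cap V(J)$ to $T\setminus\{v\}$, each meeting $T$ only in its last vertex. Contract each path onto that vertex and delete the rest of $I$. The resulting minor $G'$ of $G$ still has five triangles on $xy$, and $G'/xy=(G/xy)-I$ is a cockade, so induction applies.

We may therefore assume that $G/xy$ is a single piece. If it is $K_8$, then $G$ has nine vertices and at least $34$ edges. Otherwise it is $K_{2,2,2,2,2}$; let $\{v,v'\}$ be one of its parts. The set $W$ contains a part $\{a,a'\}$. Three neighbors of $v$ lie outside $W$, and by symmetry $x$ is adjacent to two of them. Call the third $w$, and choose a part $\{b,b'\}$ that avoids $v$, $a$ and $w$. Contracting $ya$ and $xb$ creates two universal vertices, and leaves nine vertices whose only missing edges are the two remaining parts. \done

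For a graph $F$, let $g(F)$ be the maximum degree of the subgraph induced by the vertices of degree at least two in $F$. If there are no such vertices, let $g(F)=0$.

\begin{lem}\label{core}
Let $|F|\ge1$. If $e(F)\ge|F|$, then $g(F)\ge2$. If $e(F)>|F|$, then $g(F)\ge3$.
\end{lem}

\pf Repeatedly delete vertices of degree at most one. This never decreases the number of edges minus the number of vertices, so we stop at a nonempty subgraph of minimum degree at least two. In the second case its average degree exceeds two. \done

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $G$ be a counterexample with $|G|+e(G)$ minimum. Then $f(G)\le0$ and $|G|\ge9$. We use the following consequence of minimality throughout: \emph{every proper minor $G'$ of $G$ with $|G'|\ge8$ has $f(G')\ge0$, with equality only if $G'$ is a cockade.} As is usual in such arguments (see for instance~\cite{DNR}), we measure a set $X\subseteq V(G)$ by
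\[ \rho(X)=e(G)-e(G-X)-6|X|. \]

\step{1}{Every edge lies in at least six triangles, and $\delta(G)\ge7$.}

If $xy$ lies in $t\le5$ triangles, then $f(G/xy)=f(G)+t-5\le0$. So $t=5$ and $G/xy$ is a cockade, contrary to Lemma~\ref{split}. There is no isolated vertex, since deleting it would decrease $f$. \done

\step{2}{No clique, possibly empty, separates $G$.}

Otherwise some minimal separating set $T$ is a clique, say of size $t$. Write $G=G_1\cup G_2$, where $G_1$ and $G_2$ are proper induced subgraphs meeting in $T$. Both have at least eight vertices by (1), and
\[ 0\le f(G_1)+f(G_2)=f(G)+f(K_t)\le f(K_t)\le1. \]
Thus $t\ge5$, and we may assume that $G_1$ is a cockade. If $t=5$, then $G_2$ is a cockade too, and hence so is $G$. If $t\ge6$, then $T$ lies in a $K_8$ piece of $G_1$. A component of $G_2-T$ is adjacent to all of $T$, and contracting it shows that $G\ge K_9^=$. \done

\step{3}{$G$ has no $K_8$ or $K_{2,2,2,2,2}$ subgraph, and $f(G)=0$.}

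Adding an edge to $K_{2,2,2,2,2}$ creates a $K_9^=$ minor: contract an edge between two of the other four parts. So a subgraph $J$ of either kind is induced, and $G-V(J)$ has a component $D$. For the same reason $N(D)$ is a clique. By (2), $N(D)=V(J)$, and so $G$ has a $K_9$ minor, a contradiction. Finally, if $f(G)<0$, then deleting an edge leaves a cockade, whose pieces are subgraphs of $G$. \done

Call a vertex \emph{low} if its degree in $G$ is at most $11$. By (3), a vertex of minimum degree is low and is not universal. We identify components with their vertex sets.

\step{4}{If $x$ is low, then every component $C$ of $G-N[x]$ contains a low vertex.}

Let $x$ have degree $d$. By (1), $G[N[x]]$ has at least $4d$ edges, so $f(G[N[x]])\le2d-14\le8$. Since $f(G[N[x]\cup C])\ge0$, we get $\rho(C)\le8$. If $C$ has no low vertex, then $|C|\ge2$, and summing degrees over $C$ gives
\[ 12|C|\le 6|C|+\rho(C)+e(G[C]). \]
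Hence $e(G[C])\ge6|C|-8$. This exceeds $\binom{|C|}2$ if $2\le|C|\le7$, and gives $f(G[C])<0$ if $|C|\ge8$. \done

\step{5}{For some low vertex $x$, a component of $G-N[x]$ is adjacent to all non-universal vertices of $G[N(x)]$.}

Choose a low vertex $x_0$ and a component $C$ of $G-N[x_0]$ with $|C|$ minimum. Let $x$ be a vertex of $C$ whose degree in $G$ is smallest; it is low by (4). Let $K$ be the component of $G-N[x]$ that contains $x_0$, and suppose that $v\in N(x)$ has no neighbor in $K$. Then $v\in C$. Any other component of $G-N[x]$ avoids $N[x_0]$. If it were adjacent to $v$, it would thus lie in $C\setminus\{x\}$, contrary to the choice of $C$. So $N[v]\subseteq N[x]$, and equality holds by the choice of $x$. \done

Fix such a vertex $x$, and put
\[ H=G[N(x)],\qquad d=|H|,\qquad O=V(G)\setminus N[x]. \]
Let $S$ be the set of non-universal vertices of $H$, and put
\[ j=d-|S|,\qquad \sigma=\sum_{v\in S}(d_H(v)-6), \]
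where $d_H(v)$ is the degree of $v$ in $H$. By (1) and (3), we have $\delta(H)\ge6$, $8\le d\le11$ and $j\le5$. Call a subset of $O$ \emph{full} if it is connected and adjacent to all of $S$. Some component of $G[O]$ is full by (5).

Let $G_0$ be obtained by contracting a full set to one vertex and deleting the rest of $O$, keeping only those edges at the new vertex that go to $S$. Put $\eps=f(G_0)\ge0$. Since $2e(H)=6d+\sigma+j(d-7)$,
\begin{equation}\tag{A}\label{A}
\eps=4d-8+j-e(H)=d-8-\frac{\sigma}{2}-\frac{j(d-9)}2 .
\end{equation}

\step{6}{If $d=8$, then $H\cong K_{2,2,2,2}$ and $\eps=0$. In all cases $\eps\le3-\sigma/2$ and $\delta(H)=6$.}

If $d=8$, the missing edges of $H$ form a nonempty matching. There are four of them, as otherwise contracting a full set onto a vertex of $S$ gives $G\ge K_9^=$. Now let $d\ge9$. The inequality follows from~\eqref{A}. If $\delta(H)\ge7$, then $\sigma\ge d-j$, and so $2\eps\le d-16-j(d-10)<0$, because $j\le5$. \done

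\step{7}{Let $d\ge9$. Let $G'$ be a proper minor of $G$ that contains $G[N[x]]$ and in which $x$ has no further neighbors. If a connected set of $G'-N[x]$ is adjacent to all but at most two vertices of $S$, then $f(G')\ge1$.}

Indeed, $G'$ is not a cockade by Lemma~\ref{cockade}. \done

We record two consequences for $d\ge9$.
\begin{itemize}
\item[(7a)] \emph{If $|O|\ge2$, then $\eps\ge1$.}
\item[(7b)] \emph{Let $X,Y\subseteq O$ be disjoint connected sets. If $X$ is adjacent to all but $p\le2$ vertices of $S$, and $Y$ is adjacent to a vertex $w$ of $H$ and to $q$ nonneighbors of $w$ in $H$, then $q<\eps+p$.}
\end{itemize}
For (7a), take $G'=G_0$. For (7b), contract $X$ to a vertex, contract $Y$ onto $w$, and delete the rest of $O$; then $f(G')\le\eps+p-q$.

\step{8}{Let $K$ be full, let $y\in K$, and let $D\subseteq O\setminus K$ be a connected set with $N(D)\subseteq N(x)\cup\{y\}$. Then $O=D\cup\{y\}$.}

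Suppose not. Let $q$ be the largest number of missing edges of $G[N(D)]$ at one vertex; $q\ge1$ by (2). Obtain $G_1$ from $G$ by contracting $D$ onto such a vertex. Obtain $G_2$ from $G$ by contracting $K$ to the vertex $y$ and deleting $O\setminus(K\cup D)$. No edge incident with $D$ is lost in $G_2$. Both minors are proper, and
\[ f(G_1)=\rho(D)-q,\qquad f(G_2)\le\eps-\rho(D). \]
Hence $\eps\ge1$, so $d\ge9$ by (6). Now (7) applies to both minors and gives $q+1\le\rho(D)\le\eps-1$. Therefore $q=1$, $\rho(D)=2$, $\eps=3$ and $f(G_2)=1$. By~\eqref{A}, $H$ is $6$-regular on $11$ vertices, so its complement is $4$-regular.

Put $T=N(D)\cap N(x)$ and $R=N(x)\setminus T$. The missing edges in $T$ form a matching, say of size $m$, and $R$ spans exactly $22-4|T|+m$ missing edges. In particular $|T|\le6$ and $m\le3$.

If $m=3$, then $|T|=6$, and $R$ has five vertices, spans nine edges, and contains two neighbors of each vertex of $T$. In $G_2$ there are $9+12+10=31$ edges incident with $R$. Contracting $R$ to a vertex, of degree eight, removes four vertices and $23$ edges. The result has $f=0$ and so is a cockade. In it $x$ has degree seven and $N(x)$ is not a clique, contrary to Lemma~\ref{cockade}.

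So $m\le2$. If $m=2$, each end of a missing edge in $T$ has $8-|T|$ neighbors in $R$. Since $(8-|T|)^2>24-4|T|$, these two sets of neighbors meet or are joined by an edge. We can thus add this missing edge by contracting a path through $R$. The remaining missing edge of $T$, if any, is added by contracting $x$ onto one of its ends. Contracting $K$ to $y$ now makes $T\cup\{y\}$ a clique. The resulting minor on $D\cup T\cup\{y\}$ has at least eight vertices by (1), and its value of $f$ is $f(K_{|T|+1})-\rho(D)<0$, a contradiction. \done

The following notation will be used twice. Given $u\in S$, let $A$ be the set of its neighbors in $H$, and put $a=|A|$ and $Z=V(H)\setminus(A\cup\{u\})$. Let $F$ be the complement of $G[A\cap S]$. It has $a-j$ vertices and $\Delta(F)\le d-7\le4$, and its edges are all the missing edges in $A$. Put $r=e(F)$. At least $6|Z|-e(G[Z])$ edges of $H$ have an end in $Z$, and there are $\binom{a+1}2-r$ others. As $d=a+1+|Z|$, \eqref{A} gives
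\begin{equation}\tag{B}\label{B}
\eps\le 4a-4-\binom{a+1}2+r+j+e(G[Z])-2|Z|.
\end{equation}

\step{9}{Let $d\ge9$, and let $K$ be a full set such that $Y=O\setminus K$ is connected or empty. Then no vertex $u$ with $d_H(u)=6$ has exactly one neighbor in $K$.}

Suppose that $u$ is such a vertex. Then $u\in S$, $a=6$ and $2\le|Z|\le4$. A vertex of degree at least two in $F$ has at most four common neighbors with $u$ in $N[x]$, and at most one in $K$. By (1) it has a neighbor in $Y$. So by contracting $Y$ we can add $g:=g(F)$ edges inside $A$, leaving $r':=r-g$ missing edges there. We claim that
\[ r'\le4\qquad\text{and}\qquad r'+j\le5. \]
By (7b), $g\le2$. By Lemma~\ref{core}, either $r=6-j$ and $g=2$, or $r\le5-j$. This proves the claim unless $r=5$, $j=0$ and $g=0$. In that case $F$ is a forest of stars with six vertices and five edges, contrary to $\Delta(F)\le4$.

For any $z\in Z$, the set $K\cup\{z\}$ is connected and adjacent to $x$, $u$ and all of $A$. (Here $z$ supplies the edges to $x$ and to the universal vertices of $H$.) Contracting this set gives, with $x$ and $u$, a triangle joined to all six vertices of $A$. Hence $r'\in\{3,4\}$, and it suffices to add $r'-2$ more edges inside $A$ by contracting $Z\setminus\{z\}$, for some $z\in Z$.

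First we show that $Z\setminus\{z\}$ is connected for every $z\in Z$. If not, then $|Z|\in\{3,4\}$ and $e(G[Z])\le2|Z|-4$, so~\eqref{B} gives $\eps\le r+j-5\le g$. By (7a) and (7b), $Y=\emptyset$. Then $\Delta(F)\le1$, so $r=3$ and $j=0$, and $\eps\le-2$, a contradiction.

It remains to find $z$ and $r'-2$ of the remaining missing edges in $A$, with a common end, all of whose ends have neighbors in $Z\setminus\{z\}$. As $\delta(H)\ge6$, a vertex of degree $i$ in $F$ has at least $i$ neighbors in $Z$.

Suppose that $|Z|\ge3$. Take a missing edge $vv'$ if $r'=3$, and two missing edges $wv,wv'$ if $r'=4$. Choose $z$ so that both $v$ and $v'$ have neighbors in $Z\setminus\{z\}$. In the second case so does $w$, which has at least two neighbors in $Z$.

Suppose that $Z=\{z,z'\}$. Then $z'$ has at most one nonneighbor in $A$, and such a nonneighbor has degree at most one in $F$. So the neighbors of $z'$ in $A$ are six vertices spanning $r'$ missing edges, or five vertices spanning at least $r'-1$. They therefore span a missing edge, and two with a common end if $r'=4$.

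In each case, contracting $Z\setminus\{z\}$ onto the common end gives $G\ge K_9^=$. \done

\step{10}{No single vertex forms a full set, and $O$ is connected.}

Suppose that $\{y\}$ is full. If $d=8$, then $N[x]\cup\{y\}$ induces $K_{2,2,2,2,2}$, contrary to (3). If $d\ge9$, then $O\setminus\{y\}$ is connected or empty by (8), and (9) contradicts $\delta(H)=6$. This proves the first claim. The second now follows by applying (8) to a full component $K$ of $G[O]$ and any other component $D$. \done

Call $Y\subseteq O$ a \emph{cap} if both $Y$ and $O\setminus Y$ are connected and $O\setminus Y$ is not full. Caps exist by (10): remove from $O$ a leaf of a spanning tree of $G[O]$. For a cap $Y$, let $P(Y)$ be the nonempty set of vertices of $S$ with no neighbor in $O\setminus Y$.

\step{11}{Every inclusion-minimal cap $Y$ has a vertex $y$ such that $Y\setminus\{y\}$ is connected or empty, $K:=(O\setminus Y)\cup\{y\}$ is full, and $O\setminus\{y\}$ is connected.}

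We first find a vertex $y\in Y$ that has a neighbor in $O\setminus Y$ and is not a cut-vertex of $G[Y]$. This is immediate if $G[Y]$ has no cut-vertex. Otherwise let $D$ be an end-block of $G[Y]$ with its cut-vertex $b$ removed. If $D$ had no neighbor in $O\setminus Y$, then $N(D)\subseteq N(x)\cup\{b\}$, and the connected set $O\setminus D$ would not be full, by (8). So $D$ would be a smaller cap. Hence we can choose $y\in D$.

Now $K$ is connected. It is full, since either $K=O$, or $Y\setminus\{y\}$ is a connected set that is not a cap. Finally, if $O\setminus\{y\}$ were not connected, then $D=Y\setminus\{y\}$ would contradict (8). \done

\step{12}{$d\ge9$.}

Otherwise $H\cong K_{2,2,2,2}$. Say that a subset of $O$ \emph{links} a part of $H$ if it is adjacent to both vertices of that part. Two disjoint connected sets cannot link different parts, since contracting them would leave only two missing edges in $N[x]$.

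We claim that every cap $X$ is full. By (1), the ends of each edge of $H$ have a common neighbor in $O$. So if $v\in P(X)$, then $X$ links the three parts not containing $v$. Hence $O\setminus X$ links no part, which means that $P(X)$ meets every part. Taking $v$ in a second part proves the claim.

Take $Y$, $y$ and $K$ as in (11). The set $O\setminus\{y\}$ is a cap by (10), so $Y$, $O\setminus\{y\}$ and $K$ are all full. Their complements in $O$, namely
\[ O\setminus Y,\qquad \{y\},\qquad Y\setminus\{y\}, \]
are connected or empty, and so none of them links a part. These three sets partition $O$, and the union of any two is full. Thus each vertex of $H$ has neighbors in at least two of them. But then one of them is adjacent to both vertices of a part, a contradiction. \done

\step{13}{$d\ge10$, and there is a cap $Y$ such that $d_H(u)\ge7$ for all $u\in P(Y)$ and $\sum_{u\in P(Y)}(d_H(u)-6)\le\sigma/2$.}

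Let $Y$ be any minimal cap, with $y$ and $K$ as in (11). A vertex of $P(Y)$ has $y$ as its only neighbor in $K$, so by (9) it has degree at least seven in $H$. In particular $\sigma\ge|P(Y)|\ge1$. Since $\eps\ge1$ by (7a), \eqref{A} gives $d\ge10$, and then $\sigma+j\le2d-16-2\eps$.

The set $O\setminus Y$ is thus adjacent to at least $d-j-\sigma\ge5+2\eps$ vertices of $S$, and it has a neighbor in $Y$. If $Y$ were full, contracting $Y$ and $O\setminus Y$ to one vertex each would give a minor with $f\le\eps+6-(6+2\eps)<0$. So $Y$ is not full. Then $O\setminus Y$ is a cap, and it contains a minimal cap $Y'$. The sets $P(Y)$ and $P(Y')$ are disjoint, because every vertex of $S$ has a neighbor in $O$. Hence $Y$ or $Y'$ is as required. \done

Take $Y$ as in (13), put $p=|P(Y)|$, and let $u\in P(Y)$. We use the notation of~\eqref{B}. By (6) and (7a),
\[ p\le\sum_{v\in P(Y)}(d_H(v)-6)\le\sigma/2\le3-\eps\le2, \]
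so $a\in\{7,8\}$. If $a=8$, then $p=1$, $\sigma=4$ and $\eps=1$, and~\eqref{A} gives $d=11$ and $j=0$. In both cases $|Z|\in\{2,3\}$, and so $e(G[Z])\le2|Z|-3$. By (1), a vertex of $A$ with at most four neighbors in $A$ has a common neighbor with $u$ in $O$. That neighbor lies in $Y$, as $u\in P(Y)$. We finish by applying (7b) with $X=O\setminus Y$.

Suppose that $a=7$. Then $Y$ is adjacent to every vertex of degree at least two in $F$. By~\eqref{B}, $r\ge8-j>|F|$, so $g(F)\ge3$ by Lemma~\ref{core}. Now (7b) gives $3<\eps+p$, which is false.

So $a=8$, and $Y$ is adjacent to every vertex in the set $B$ of vertices of degree at least three in $F$. By~\eqref{B}, $r\ge12$. Since $24\le4|B|+2(8-|B|)$, we have $|B|\ge4$, and therefore
\[ e(F[B])\ge12-2(8-|B|)\ge|B|. \]
Thus $\Delta(F[B])\ge2$, and (7b) gives $2<\eps+p=2$. No counterexample exists, and Theorem~\ref{main} is proved. \done

\end{document}
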